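\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\iso}{\mathsf{iso}}
\newcommand{\eps}{\epsilon}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sw}[1]{\lVert #1\rVert^{\mathsf{SW}}_{\psi}}
\newcommand{\pr}[1]{\mathcal{P}_{#1}}

\title{Contraction and sharp uniform convergence\\ of isotonic regression in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Barber characterized the norms under which projection onto the monotone sequences is contractive, and deduced uniform error bounds for isotonic regression. We characterize these norms for every closed convex set. On a grid of dimension $d\ge2$, contractive norms turn out to be too weak to control the error, and we prove a local inequality that takes their place. It yields finite-sample confidence bands and the exact worst-case rates of isotonic least squares. For Lipschitz signals, the uniform error in the interior has order $n^{-1/4}(\log n)^{3/8}$ if $d=2$ and $n^{-1/(2d)}$ if $d\ge3$. For bounded signals, the mean squared error has order $n^{-1/2}(\log n)^{3/4}$ if $d=2$ and $n^{-1/d}$ if $d\ge3$. Of these four rates, only the last is minimax.
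\end{abstract}

\section{Introduction}

In isotonic regression we observe a monotone signal with noise, and estimate it by the nearest monotone vector. Let the observations be indexed by a grid $G=[n_1]\times\dots\times[n_d]$ with $n$ points, ordered coordinatewise. Writing $\pr{\ck}$ for Euclidean projection onto a closed convex set $\ck$, the least squares estimator is
\[
\iso(y)=\pr{\ck_\iso}(y),\qquad \ck_\iso=\{x\in\R^G: x_i\le x_j\text{ whenever }i\le j\}.
\]

For $d=1$, Yang and Barber \cite{YB} proved that $\iso$ is contractive with respect to a norm if and only if averaging two neighboring entries never increases that norm. Applied to their sliding window norm, this gives error bounds at all indices at once. They asked for extensions to other shape constraints, naming two-dimensional grids and convexity.

This paper settles the contraction question for all convex constraints. It then finds the uniform and $\ell_2$ convergence rates on grids, including the logarithmic factors.

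\subsection{Background}

The univariate estimator is well understood. Its $\ell_2$ risk, for instance, is now known up to constants at each monotone signal \cite{Shang}. For $d\ge2$, consistency goes back to Hanson, Pledger and Wright \cite{HPW}.

One line of work concerns \emph{global} error. For bounded signals, Chatterjee, Guntuboyina and Sen \cite{CGS} ($d=2$) and Han, Wang, Chatterjee and Samworth \cite{HWCS} ($d\ge3$) bound the mean squared error by a multiple of $n^{-1/d}\log^4n$, and prove a minimax lower bound of order $n^{-1/d}$. They also bound the statistical dimension $\E\norm{\iso(\eps)}_2^2$, where $\eps$ is standard Gaussian. Han \cite{Han} obtains smaller logarithmic factors for random designs by studying the noise on upper and lower sets. Deng and Zhang \cite{DZ} show that a different method, the block estimator of \cite{FLN}, attains $n^{-1/d}$ for $d\ge3$ and $n^{-1/2}\log n$ for $d=2$.

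A second line concerns \emph{local} error. Limit laws and confidence intervals are available for block estimators \cite{HZ,DHZ}, and confidence bands have been built from kernel averages \cite{DMS}. Peng \cite{Peng} obtains uniform rates by local perturbation for Lipschitz, sieve and other least squares estimators. We know of no earlier work that identifies the pointwise or uniform rate of $\iso(y)$ when $d\ge2$.

\paragraph{Main contributions.}
We give (1) a necessary and sufficient condition for contraction, valid for every closed convex set; (2) locally adaptive bands for $\iso(y)$ in every dimension; and (3) matching upper and lower bounds for the quantities below. The table refers to cubic grids, standard Gaussian noise, and worst-case signals with unit Lipschitz constant (first two rows) or unit range (risk rows).

\begin{center}
\begin{tabular}{llll}
 & & Earlier bounds & Exact order\\ \hline
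Interior uniform error & $d=2$ & & $n^{-1/4}\log^{3/8}n$\\
 & $d\ge3$ & & $n^{-1/(2d)}$\\
Risk of $\iso(y)$ & $d=2$ & $n^{-1/2}$ to $n^{-1/2}\log^4n$ & $n^{-1/2}\log^{3/4}n$\\
 & $d\ge3$ & $n^{-1/d}$ to $n^{-1/d}\log^4n$ & $n^{-1/d}$\\
Statistical dimension & $d=2$ & $\log^2n$ to $\log^8n$ & $\log^{7/2}n$\\
 & $d\ge3$ & $n^{1-2/d}$ to $n^{1-2/d}\log^8n$ & $n^{1-2/d}$\\
Minimax risk & $d=2$ & $n^{-1/2}$ to $n^{-1/2}\log n$ & $n^{-1/2}$
\end{tabular}
\end{center}

Throughout, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. The symbol $\asymp$ means equality up to such constants.

\section{Contractions under convex projection}

As in \cite{YB}, ``norm'' includes seminorms, and a map $P$ is \emph{contractive} if $\norm{P(x)-P(y)}\le\norm{x-y}$ for all $x,y$.

\begin{definition}
Let $\ck\subset\R^n$ be nonempty, closed and convex, and let $T_0$ be the linear space parallel to its affine hull. A unit vector $u\in T_0$ is a \emph{regular normal} of $\ck$ if, at some point of $\ck$, it is the only unit outer normal lying in $T_0$. The \emph{tangent subspaces} of $\ck$ are $T_0$ and the spaces $T_0\cap u^\perp$ for regular normals $u$.
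\end{definition}

For a polyhedron with nonempty interior, the regular normals are the normals of its facets.

\begin{theorem}\label{thm:contract}
For any nonempty closed convex set $\ck\subset\R^n$ and any norm, $\pr{\ck}$ is contractive if and only if $\norm{\pr{T}z}\le\norm{z}$ for every $z\in\R^n$ and every tangent subspace $T$ of $\ck$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. N\'emeth and N\'emeth \cite{NN} give a similar reduction to tangent hyperplanes for a different property, preservation of a cone order. Part (a) of the next corollary, for a total order, is Theorem~1 of \cite{YB}.

\begin{corollary}\label{cor}
(a) Isotonic projection on a finite partially ordered set is contractive if and only if, whenever $j$ covers $i$, replacing entries $i$ and $j$ by their average never increases the norm. In particular it is contractive in every $\ell_p$ norm.

(b) Let $\ck$ have nonempty interior and let $p\in[1,\infty]\setminus\{2\}$. Then $\pr{\ck}$ is contractive in $\ell_p$ if and only if each regular normal has the form $\pm e_i$ or $(\pm e_i\pm e_j)/\sqrt2$.
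\end{corollary}

\begin{proof}
The facets of the isotonic cone are $\{x_i=x_j\}$ for covering pairs, and projection onto such a hyperplane averages the two entries. This gives (a). For the normals listed in (b), $I-uu^\top$ is the average of $I$ and a signed permutation matrix, so it contracts every $\ell_p$ norm.

Conversely, suppose that $I-uu^\top$ contracts $\ell_p$. If $p\in\{1,\infty\}$, then by symmetry of the matrix and interpolation it also contracts $\ell_3$, so assume $1<p<\infty$. Changing signs, assume $u\ge0$. For $z\perp u$, the function $t\mapsto\norm{z+tu}_p^p$ is minimal at $0$, so $\sum_iu_i\,\mathrm{sign}(z_i)|z_i|^{p-1}=0$. Taking $z=u_je_i-u_ie_j$ shows that the positive entries of $u$ are equal. If there were three, then $z=2e_i-e_j-e_k$ would give $2^{p-1}=2$.
\end{proof}

For convex regression on three or more equally spaced points, the regular normals are second differences. That projection is therefore contractive in $\ell_p$ only for $p=2$.

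On a path, contraction is statistically useful because a contractive norm can dominate the average over a long window and still be small on noise. On a grid this is impossible. Write $z(S)=\sum_{i\in S}z_i$.

\begin{proposition}\label{prop:nogo}
Let $G=[m]^d$ with $d\ge2$, and let $R\subset G$ satisfy $1\le|R|\le n/9$. Suppose that $\iso$ is contractive with respect to a norm satisfying $\norm{z}\ge|z(R)|/|R|$ for all $z$. Then $\E\norm{\eps}\ge1/23$ for standard Gaussian $\eps$.
\end{proposition}

This is also proved in Section~\ref{sec:proof}.

\section{The sliding window norm on a grid}

From now on $d\ge2$. A \emph{box} is a set $[k,\ell]=\{i:k\le i\le\ell\}$ with $k\le\ell$ in $G$. A subset $A$ of a box $B$ is an \emph{upper set} of $B$ if $i\in A$, $i'\in B$ and $i'\ge i$ imply $i'\in A$. Lower sets are the complements in $B$ of upper sets. Define
\[
W_B(z)=\max\{z(A): A\text{ is an upper set of }B\}\ \ge0 .
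\]
Let $\psi:[1,\infty)\to(0,\infty)$ be such that $\psi(v)$ and $v/\psi(v)$ are nondecreasing, and put
\[
\sw{z}=\max\Big\{\frac{|z(A)|}{|B|}\,\psi(|B|): B\text{ is a box, }A\text{ is an upper or lower set of }B\Big\}.
\]
On a path this formula gives the sliding window norm of \cite{YB}.

We call $\eps\in\R^G$ \emph{subgaussian noise} if its entries are independent and $\E e^{t\eps_i}\le e^{t^2/2}$ for all $t$. Its effect on a window of volume $v\ge1$ is measured by
\[
\omega(v)=\begin{cases}(2+\log v)^{3/4}\,v^{-1/2},&d=2,\\ v^{-1/d},&d\ge3.\end{cases}
\]
We will often use that $\omega(v)$ is nonincreasing, while $\sqrt v\,\omega(v)$ is nondecreasing and at least $1$.

\begin{lemma}\label{lem:width}
Let $B$ be a box with $v$ points.

(a) For subgaussian noise and $s\ge0$, we have $W_B(\eps)\le C\big(v\,\omega(v)+\sqrt{vs}\big)$ with probability at least $1-e^{-s}$.

(b) For standard Gaussian noise, $\E W_B(\eps)\ge c\,v\,\omega(v)$ if $B$ is a cube. If $d=2$ and the sides $p\ge q$ of $B$ are powers of two, then $\E W_B(\eps)\ge c\sqrt{v}\,(2+\log q)^{3/4}$.
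\end{lemma}

The exponent $3/4$ is the one found in planar matching problems by Shor \cite{Shor}, Leighton and Shor \cite{LS}, and Rhee and Talagrand \cite{RT}. Lemma~\ref{lem:width} is a lattice form of their estimates, and we prove it in full in Appendix~\ref{app:lemmas}.

Apply part (a) to $\pm\eps$, in both orientations, on each of the at most $n^2$ boxes. For $\delta\in(0,1)$, a union bound gives
\begin{equation}\label{eq:swnoise}
\mathbb P\{\sw{\eps}\le C\}\ge1-\delta\qquad\text{when}\qquad\frac1{\psi(v)}=\omega(v)+\sqrt{\frac{\log(2n/\delta)}{v}}.
\end{equation}

\section{Estimation bands}

All of our upper bounds come from one deterministic inequality. It holds although $\iso$ need not be contractive in $\sw{\cdot}$.

\begin{theorem}\label{thm:local}
For all $x\in\ck_\iso$, $y\in\R^G$ and $k\le\ell$ in $G$,
\[
\max\big\{\iso(y)_k-x_\ell,\ x_k-\iso(y)_\ell\big\}\le2^{d^2+3d}\,\frac{\sw{y-x}}{\psi(|[k,\ell]|)}.
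\]
\end{theorem}

The proof uses a standard property of $\theta=\iso(y)$ (see \cite{RWD}). For $\gamma\in\R$, any lower set $M$ of $G$ and any upper set $U$ of $G$,
\begin{equation}\label{eq:level}
\sum_{i\in M:\ \theta_i\ge\gamma}(y_i-\gamma)\ge0,\qquad\sum_{i\in U:\ \theta_i\le\gamma}(y_i-\gamma)\le0 .
\end{equation}
Indeed, lowering $\theta$ slightly on $S=M\cap\{\theta\ge\gamma\}$ preserves monotonicity, so optimality gives $y(S)\ge\theta(S)\ge\gamma|S|$. The second inequality is symmetric.

A fixed choice of $M$ can leave long thin pieces in $S$, on which the noise does not average out. We choose $M$ from the largest box inside the level set, which removes these pieces.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Reversing all coordinates and changing signs exchanges the two terms, so we treat the first. Let $v=|[k,\ell]|$, and give each $i\le\ell$ the coordinates $a(i)=\ell+\ones-i\ge\ones$. For $j\in\Z_{\ge0}^d$, write $|j|=\sum_rj_r$ and $2^j=(2^{j_1},\dots,2^{j_d})$. Define
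\[
\mathcal J=\{j:2^j\le\ell,\ 2^{|j|}>2^{-d}v\},\qquad
B_j=\big\{i\in G:\lceil2^{j_r-1}\rceil\le a(i)_r<2^{j_r+d}\text{ for all }r\big\}.
\]
For $j\in\mathcal J$, the points of $B_j$ with $a(i)\le2^j$ number at least $2^{|j|-d}$, and $|B_j|\le2^{|j|+d^2}$. We claim that
\begin{equation}\label{eq:key}
\iso(y)_k-x_\ell\le\max_{j\in\mathcal J}\,2^{d-|j|}\,W_{B_j}(y-x).
\end{equation}

Let $\theta=\iso(y)$, $\gamma=\theta_k$ and $D=\{a(i):i\le\ell,\ \theta_i\ge\gamma\}$. If $a\in D$ and $\ones\le a'\le a$, then $a'\in D$. Choose $j$ maximizing $|j|$ subject to $2^j\in D$. Rounding the coordinates of $a(k)\in D$ down to powers of two shows that $j\in\mathcal J$. Set
\[
M=\{i\le\ell:a(i)_r\ge\lceil2^{j_r-1}\rceil\text{ for all }r\},\qquad S=M\cap\{\theta\ge\gamma\}.
\]
Since $2^j\in D$, we have $|S|\ge2^{|j|-d}$.

For $i\in S$, let $j'_r=\lfloor\log_2a(i)_r\rfloor$. Then $j'\ge j-\ones$. Also $2^{j'}\in D$, so $|j'|\le|j|$. Together these give $j'_r\le j_r+d-1$ for each $r$, and hence $i\in B_j$. Thus $S=B_j\cap\{\theta\ge\gamma\}$ is an upper set of $B_j$. As $M$ is a lower set of $G$ and $x\le x_\ell$ on $M$, \eqref{eq:level} gives
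\[
(\gamma-x_\ell)|S|\le(y-x)(S)\le W_{B_j}(y-x),
\]
which proves \eqref{eq:key}. Finally, $W_{B_j}(y-x)\le\sw{y-x}|B_j|/\psi(|B_j|)$, and $|B_j|\ge4^{-d}v$ implies $\psi(|B_j|)\ge4^{-d}\psi(v)$.
\end{proof}

\subsection{Data-adaptive bands}

Our statistical model is
\begin{equation}\label{eq:model}
y=x+\sigma\eps,\qquad x\in\ck_\iso,\qquad\eps\text{ is subgaussian noise}.
\end{equation}

\begin{theorem}\label{thm:bands}
Assume \eqref{eq:model}. For $k\le\ell$, let $v=|[k,\ell]|$ and $w(k,\ell)=C\sigma\big(\omega(v)+\sqrt{\log(2n/\delta)/v}\big)$. With probability at least $1-\delta$, for all $k\in G$,
\begin{equation}\label{eq:band}
\max_{\ell\le k}\{\iso(y)_\ell-w(\ell,k)\}\le x_k\le\min_{\ell\ge k}\{\iso(y)_\ell+w(k,\ell)\},
\end{equation}
or equivalently, for all $k\in G$,
\begin{equation}\label{eq:band2}
\max_{\ell\le k}\{x_\ell-w(\ell,k)\}\le\iso(y)_k\le\min_{\ell\ge k}\{x_\ell+w(k,\ell)\}.
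\end{equation}
Moreover, for each fixed $k\le\ell$,
\begin{equation}\label{eq:moment}
\E\big(\iso(y)_k-x_\ell\big)_+^2+\E\big(x_k-\iso(y)_\ell\big)_+^2\le C\sigma^2\omega(v)^2 .
\end{equation}
\end{theorem}

\begin{proof}
The bands follow from Theorem~\ref{thm:local} and \eqref{eq:swnoise}. For \eqref{eq:moment}, apply Lemma~\ref{lem:width}(a) to each $B_j$ in \eqref{eq:key}, with $s+(d+1)\log(|j|+2)$ in place of $s$. At most $(p+1)^{d-1}$ vectors $j$ have $|j|=p$, so the failure probabilities sum to at most $e^{-s}$. Since $\log(p+2)\le C2^p\omega(2^p)^2$, on the good event each term of \eqref{eq:key} with $|j|=p$ is at most
\[
C\sigma\big(\omega(2^p)+\sqrt{s/2^p}\big)\le C\sigma\omega(v)(1+\sqrt s).
\]
Integrating this tail bound controls the first term of \eqref{eq:moment}. The second is symmetric.
\end{proof}

The band \eqref{eq:band} is computed from $\iso(y)$ and $\sigma$ alone. It also tolerates approximate monotonicity. If $x_i\le x_j+\eta$ whenever $i\le j$, then $\tilde x_i=\max_{j\le i}x_j-\eta/2$ is monotone and $\norm{x-\tilde x}_\infty\le\eta/2$. By the $\ell_\infty$ contraction in Corollary~\ref{cor}, \eqref{eq:band} then holds after widening each side by $\eta$.

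\subsection{Uniform convergence rates}

Let $G=[m]^d$ and $G^\circ=G\cap[m/4,3m/4]^d$. Let $\mathcal F(L)$ consist of the signals $x\in\ck_\iso$ whose values at neighboring points differ by at most $L/m$.

\begin{theorem}\label{thm:sup}
Let $L,\sigma>0$, and let the noise be standard Gaussian. For all $m\ge m_0(d,L/\sigma)$,
\[
\sup_{x\in\mathcal F(L)}\E\max_{k\in G^\circ}|\iso(y)_k-x_k|\ \asymp\ \sqrt{\sigma L}\cdot
\begin{cases}n^{-1/4}(\log n)^{3/8},&d=2,\\ n^{-1/(2d)},&d\ge3.\end{cases}
\]
The upper bound holds for all subgaussian noise. The lower bound holds even with $\max_k$ outside the expectation.
\end{theorem}

The lower bound comes from signals with many flat cubes. Near the top corner of each cube, the estimator overshoots by the amount that \eqref{eq:moment} allows.

\begin{lemma}\label{lem:corner}
There are an integer $q\ge3$ and constants $C_1\ge1$, $c>0$, depending only on $d$, with the following property. Let $G=[m]^d$, let the noise be standard Gaussian, and let $H\le m/2$ be a positive multiple of $q$. Then there is $x\in\ck_\iso$ such that:

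(i) neighboring values of $x$ differ by at most $C_1\sigma\omega(H^d)/H$, and $\max x-\min x\le C_1\sigma\omega(H^d)m/H$;

(ii) each cube $2Hj+[2H]^d\subset G$, $j\in\Z_{\ge0}^d$, contains $(H/q)^d$ points $k$ with $\E(\iso(y)_k-x_k)_+\ge c\sigma\omega(H^d)$.
\end{lemma}

This lemma is proved in Appendix~\ref{app:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Let $H$ be the least positive multiple of $q$ with $C_1\sigma\omega(H^d)/H\le L/m$. As $m\to\infty$ we have $\log H/\log m\to\frac12$. So for large $m$, we have $8H\le m$ and $\sqrt{\log(2n)/H^d}\le\omega(H^d)$, and minimality gives $\sigma\omega(H^d)\asymp LH/m$. Hence
\[
\sigma^2\omega(H^d)^2\asymp\frac{\sigma L}{m}\cdot H\omega(H^d),
\]
where $H\omega(H^d)\asymp(\log n)^{3/4}$ for $d=2$ and $H\omega(H^d)=1$ for $d\ge3$. Thus $\sigma\omega(H^d)$ has the claimed order.

For the upper bound, use \eqref{eq:band2} with $\ell=k\pm(H-1)\ones$, note that $|x_\ell-x_k|\le dLH/m$, and integrate over $\delta$. For the lower bound, the signal of Lemma~\ref{lem:corner} lies in $\mathcal F(L)$, and one of the cubes in (ii) lies in $G^\circ$.
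\end{proof}

\paragraph{Comparison to existing work.}
Local averaging attains the uniform rate $(\log n/n)^{1/(d+2)}$ for Lipschitz signals \cite{Stone}, and for $d=1$ so does isotonic regression \cite{YB}. Theorem~\ref{thm:sup} shows that this fails in every higher dimension. The loss is a factor $(\log n)^{1/8}$ for $d=2$ and a power of $n$ for $d\ge3$.

\subsection{Convergence rates in the $\ell_2$ norm}

For $V\ge0$, let $\mathcal M(V)=\{x\in\ck_\iso:\max x-\min x\le V\}$. Put $\rho=\min\{1,V/(\sigma n^{1/d})\}$ and
\[
\mathcal R=\begin{cases}\rho\log^{3/4}(e/\rho)+n^{-1}\log^{7/2}(en),&d=2,\\ \rho+n^{-2/d},&d\ge3,\end{cases}
\]
where the first term is $0$ if $\rho=0$. The block estimator of \cite{FLN,DZ} is
\[
\hat x_k=\max_{u\le k}\min_{\ell\ge k}\frac{y([u,\ell])}{|[u,\ell]|}.
\]

\begin{theorem}\label{thm:L2}
Assume \eqref{eq:model}, and let $V\ge0$.

(a) On every grid, $n^{-1}\E\norm{\iso(y)-x}_2^2\le C\sigma^2\mathcal R$ for all $x\in\mathcal M(V)$.

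(b) On a cubic grid with standard Gaussian noise, $\sup_{x\in\mathcal M(V)}n^{-1}\E\norm{\iso(y)-x}_2^2\ge c\sigma^2\mathcal R$.

(c) If $d=2$, then $n^{-1}\E\norm{\hat x-x}_2^2\le C\sigma^2\big(\rho+n^{-1}\log^2(en)\big)$ for all $x\in\mathcal M(V)$.
\end{theorem}

The proof is in Appendix~\ref{app:L2}. Taking $V=0$ gives the statistical dimensions in the introduction.

\paragraph{Comparison to existing work.}
Fix $\sigma$ and $V>0$, and consider large cubic grids with Gaussian noise. The minimax risk is at least a constant times $n^{-1/d}$, by \cite[Theorem 2.2]{CGS} and \cite[Proposition 1]{DZ}. Part (a) therefore shows that least squares is minimax up to a constant for $d\ge3$. For $d=2$, part (c) removes the logarithm from the leading term in \cite{DZ}, so the minimax risk has order $n^{-1/2}$. By (a) and (b), least squares exceeds it by a factor of exact order $(\log n)^{3/4}$.

\section{Proof for contractive projection}\label{sec:proof}

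We use two elementary facts. First, suppose that closed convex sets $\ck_j$ decrease to a nonempty set $\ck$, or increase with union dense in the closed set $\ck$. Then $\pr{\ck_j}(z)\to\pr{\ck}(z)$, because the sequence is bounded and each limit point is a nearest point of $\ck$ to $z$.

Second, for linear subspaces $T_1,\dots,T_N$,
\begin{equation}\label{eq:avg}
\pr{T_1\cap\dots\cap T_N}=\lim_{t\to\infty}\Big(\frac1N\sum_{i=1}^N\pr{T_i}\Big)^t .
\end{equation}
This variant of the alternating projection theorem \cite{Halperin} holds because the average is symmetric, has spectrum in $[0,1]$, and fixes exactly the vectors of the intersection. So if every $\pr{T_i}$ is contractive, then projection onto the intersection is contractive.

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Translate so that $0\in\ck$, and suppose that projection onto each tangent subspace is contractive. A closed convex set with nonempty interior is the intersection of its tangent half-spaces, meaning those that support it at a point with a unique supporting hyperplane \cite[Theorem 18.8]{Rock}. Apply this inside $T_0$. By the Lindel\"of property, countably many of the half-spaces suffice. By the first fact, we may then replace $\ck$ by a polyhedron
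\[
\ck'=\{z\in T_0:\langle u_i,z\rangle\le b_i,\ i=1,\dots,N\},
\]
where each $u_i$ is a regular normal of $\ck$.

The point $\pr{\ck'}(z)$ is the projection of $z$ onto the affine subspace of $T_0$ cut out by the constraints active at $\pr{\ck'}(z)$. Thus the continuous map $\pr{\ck'}$ agrees at each point with one of finitely many affine maps. Their linear parts are projections onto intersections of tangent subspaces, and are contractive by \eqref{eq:avg}. Along the segment from $y$ to $x$, the map $\pr{\ck'}$ is therefore piecewise affine, and $\pr{\ck'}(x)-\pr{\ck'}(y)$ is a convex combination of images of $x-y$ under these linear parts. Its norm is at most $\norm{x-y}$.

Conversely, suppose that $\pr{\ck}$ is contractive. For $p\in\ck$ and $t>0$, the identity $\pr{(\ck-p)/t}(z)=(\pr{\ck}(p+tz)-p)/t$ shows that projection onto $(\ck-p)/t$ is contractive. Letting $t\downarrow0$, so is projection onto the tangent cone at $p$. At a relative interior point this cone is $T_0$. For a regular normal $u$, it is $\ck_u=\{z\in T_0:\langle u,z\rangle\le0\}$ at a suitable point. For large $s$,
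\[
\pr{T_0\cap u^\perp}z=\pr{\ck_u}(z+su)-\pr{\ck_u}(su),
\]
and this has norm at most $\norm z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nogo}]
By Corollary~\ref{cor}(a) and \eqref{eq:avg}, replacing the entries on a connected subset $S$ of the grid by their average is contractive. If $S\supset R$, this gives $\norm{z}\ge|z(S)|/|S|\ge z(S)/n$.

The set $S_0=\{i:i_1\text{ is odd or }i_2=1\}$ is connected, and every other point is adjacent to it. So $S=S_0\cup R\cup\{i:\eps_i>0\}$ is connected. At least $2n/9$ points lie outside $S_0$, and hence at least $n/9$ lie outside $S_0\cup R$. Therefore $\E\norm\eps\ge\E\,\eps(S)/n\ge1/(9\sqrt{2\pi})>1/23$.
\end{proof}

\section{Discussion}

Contraction of a convex projection is decided by its tangent subspaces. On grids, a local inequality replaces contraction and determines the worst-case behavior of least squares.

Several questions remain. Our bands need an approximately monotone signal, whereas the univariate bands of \cite{YB} cover $\iso(x)$ for arbitrary $x$. We have shown that \eqref{eq:moment} is sharp for cubic windows, but we do not claim this for elongated ones. The lower bounds use signals with corners, and do not determine the rate at a fixed smooth, strictly increasing signal. We have also not treated random designs.

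\begin{thebibliography}{99}
\bibitem{Cairoli} R. Cairoli. Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. \emph{S\'eminaire de Probabilit\'es IV}, 1--27, 1970.
\bibitem{CGS} S. Chatterjee, A. Guntuboyina and B. Sen. On matrix estimation under monotonicity constraints. \emph{Bernoulli} 24, 2018.
\bibitem{CS} E. G. Coffman and P. W. Shor. A simple proof of the $O(\sqrt n\log^{3/4}n)$ upright matching bound. \emph{SIAM J. Discrete Math.} 4, 1991.
\bibitem{DMS} A. Datta, S. Mukherjee and B. Sen. Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753, 2024.
\bibitem{DHZ} H. Deng, Q. Han and C.-H. Zhang. Confidence intervals for multiple isotonic regression and other monotone models. \emph{Ann. Statist.} 49, 2021.
\bibitem{DZ} H. Deng and C.-H. Zhang. Isotonic regression in multi-dimensional spaces and graphs. \emph{Ann. Statist.} 48, 2020.
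\bibitem{FLN} K. Fokianos, A. Leucht and M. H. Neumann. On integrated $L^1$ convergence rate of an isotonic regression estimator for multivariate observations. arXiv:1710.04813, 2017.
\bibitem{Halperin} I. Halperin. The product of projection operators. \emph{Acta Sci. Math. (Szeged)} 23, 1962.
\bibitem{Han} Q. Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. \emph{Ann. Statist.} 49, 2021.
\bibitem{HWCS} Q. Han, T. Wang, S. Chatterjee and R. J. Samworth. Isotonic regression in general dimensions. \emph{Ann. Statist.} 47, 2019.
\bibitem{HZ} Q. Han and C.-H. Zhang. Limit distribution theory for block estimators in multiple isotonic regression. \emph{Ann. Statist.} 48, 2020.
\bibitem{HPW} D. L. Hanson, G. Pledger and F. T. Wright. On consistency in monotonic regression. \emph{Ann. Statist.} 1, 1973.
\bibitem{LS} T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9, 1989.
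\bibitem{NN} A. B. N\'emeth and S. Z. N\'emeth. Lattice-like operations and isotone projection sets. \emph{Linear Algebra Appl.} 439, 2013.
\bibitem{Peng} J. Peng. Sup-norm convergence rates of nonparametric least squares estimators via local perturbations. arXiv:2612.09358, 2026.
\bibitem{RT} W. T. Rhee and M. Talagrand. Exact bounds for the stochastic upward matching problem. \emph{Trans. Amer. Math. Soc.} 307, 1988.
\bibitem{RWD} T. Robertson, F. T. Wright and R. L. Dykstra. \emph{Order Restricted Statistical Inference}. Wiley, 1988.
\bibitem{Rock} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{Shang} Z. Shang. On the instance-specific sharp rates for constrained least squares estimators in the sequence model. arXiv:2611.11959, 2026.
\bibitem{Shor} P. W. Shor. The average-case analysis of some on-line algorithms for bin packing. \emph{Combinatorica} 6, 1986.
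\bibitem{Stone} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1982.
\bibitem{Tal} M. Talagrand. Matching theorems and empirical discrepancy computations using majorizing measures. \emph{J. Amer. Math. Soc.} 7, 1994.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{YB} F. Yang and R. F. Barber. Contraction and uniform convergence of isotonic regression. \emph{Electron. J. Stat.} 13, 2019. arXiv:1706.01852.
\end{thebibliography}

\appendix
\section{Additional proofs}

\subsection{Proof of the $\ell_2$ rates (Theorem~\ref{thm:L2})}\label{app:L2}

Following \cite{CGS}, we split the grid into dyadic blocks. For $j\in\Z_{\ge0}^d$ with $2^{j_r}\le n_r$ for all $r$, let
\[
Q_j=\{k\in G:2^{j_r}\le n_r+1-k_r<2^{j_r+1}\text{ for all }r\}.
\]
The next lemma, proved in Appendix~\ref{app:lemmas}, sums the pointwise bounds with no logarithmic loss in the leading term.

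\begin{lemma}\label{lem:sum}
Let $x\in\mathcal M(V)$, $\alpha>0$ and $e_k=\min_{\ell\ge k}\{x_\ell-x_k+\alpha|[k,\ell]|^{-1/d}\}$. Then
\[
\frac1n\sum_{k\in G}e_k^2\le C\alpha Vn^{-1/d}+C\alpha^2\cdot\begin{cases}n^{-1}\log^2(en),&d=2,\\ n^{-2/d},&d\ge3.\end{cases}
\]
\end{lemma}

\paragraph{Part (a).}
If $\rho=1$, use $\norm{\iso(y)-x}_2\le\sigma\norm\eps_2$. Otherwise, by symmetry, it suffices to bound the positive errors. By \eqref{eq:moment},
\[
\E(\iso(y)_k-x_k)_+^2\le C\min_{\ell\ge k}\big\{x_\ell-x_k+\sigma\omega(|[k,\ell]|)\big\}^2 .
\]
For $d\ge3$, apply Lemma~\ref{lem:sum} with $\alpha=\sigma$.

For $d=2$, let $v_0=\min\{n,\rho^{-2}\}$ and $\lambda=(2+\log v_0)^{3/4}$. Then $\omega(v)\le\lambda v^{-1/2}+\lambda v_0^{-1/2}$ for all $v\ge1$. Lemma~\ref{lem:sum} with $\alpha=\sigma\lambda$ bounds the risk by
\[
C\sigma^2\big(\rho\lambda+\lambda^2n^{-1}\log^2(en)+\rho^2\lambda^2\big).
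\]
This is at most $C\sigma^2\mathcal R$, since $\rho\lambda\le C\rho\log^{3/4}(e/\rho)\le C$ and $\lambda^2\le C\log^{3/2}(en)$.

\paragraph{Part (b).}
Let $G=[m]^d$. We first obtain the second term of $\mathcal R$ at $x=0$. Every $\theta\in\ck_\iso$ satisfies $\langle\eps,\theta\rangle\le\norm{\iso(\eps)}_2\norm\theta_2$. For $d\ge3$, let $\theta$ be the indicator of an upper set attaining $W_G(\eps)$. Lemma~\ref{lem:width}(b) gives $\E\norm{\iso(\eps)}_2\ge cn^{1/2-1/d}$, as in \cite{HWCS}.

For $d=2$, let $J=\lfloor\log_2(m+1)\rfloor$. For $0\le j_1,j_2<J$, the block $Q_j$ has sides $2^{j_1}$ and $2^{j_2}$. Let $A_j$ attain $W_{Q_j}(\eps)$. Define $\theta=2^{-(|j|-1)/2}$ on $A_j$, $\theta=2^{-|j|/2}$ on $Q_j\setminus A_j$, and $\theta=0$ outside these blocks. Moving upward from one block to another lowers $|j|$ by at least one, so $\theta$ is monotone. We have $\norm\theta_2^2\le2J^2$, and Lemma~\ref{lem:width}(b) gives
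\[
\E\langle\eps,\theta\rangle=(\sqrt2-1)\sum_j2^{-|j|/2}\,\E W_{Q_j}(\eps)\ge c\sum_j\big(1+\min\{j_1,j_2\}\big)^{3/4}\ge cJ^{11/4}.
\]
Hence $\E\norm{\iso(\eps)}_2^2\ge cJ^{7/2}$, as required.

For the first term, assume $\rho>0$, and let $H$ be the least positive multiple of $q$ with $C_1\omega(H^d)/H\le\rho$. Then $\omega(H^d)/H\ge c\rho$, by minimality if $H>q$ and because $\rho\le1$ if $H=q$. Thus $\omega(H^d)^2\ge c\rho\cdot H\omega(H^d)$. For $d\ge3$ the last factor is $1$. For $d=2$ it is $(2+2\log H)^{3/4}\ge\log^{3/4}(e/\rho)$, because $H^2\ge1/\rho$. So $\omega(H^d)^2$ is at least $c$ times the first term of $\mathcal R$.

If $2H\le m$, Lemma~\ref{lem:corner} supplies a signal in $\mathcal M(V)$ with at least $n/(4q)^d$ points as in (ii). Its risk is at least $c\sigma^2\omega(H^d)^2$. If $2H>m$, then $\omega(H^d)^2\le C\omega(n)^2$, which is at most $C$ times the second term, and the bound at $x=0$ suffices.

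\paragraph{Part (c).}
Fix $\ell\ge k$ and let $v=|[k,\ell]|$. Then
\[
\hat x_k\le x_\ell+\sigma\max_{u\le k}\frac{|\eps([u,\ell])|}{|[u,\ell]|}.
\]
For $j\in\Z_{\ge0}^2$, group together the $u$ for which side $r$ of $[u,\ell]$ is between $2^{j_r}$ and $2^{j_r+1}$ times side $r$ of $[k,\ell]$, for $r=1,2$. Cairoli's inequality \cite{Cairoli} states that the maximum of the rectangular partial sums of a two-parameter array of independent centered variables has second moment at most $16$ times the variance of the full sum. So the maximum of the averages over group $j$ has second moment at most $64\cdot2^{-|j|}/v$.

Summing over $j$ gives $\E(\hat x_k-x_\ell)_+^2\le C\sigma^2/v$. Fixing $u$ instead of $\ell$ gives the symmetric bound for negative errors. Now apply Lemma~\ref{lem:sum} with $\alpha=\sigma$ if $\rho<1$, and take $\ell=u=k$ if $\rho=1$. \qed

\subsection{Proofs of lemmas}\label{app:lemmas}

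\begin{proof}[Proof of Lemma~\ref{lem:width}(a)]
Identify the points of $B$ with $v$ congruent closed cells tiling $[0,1]^d$. For measurable $E\subset[0,1]^d$, put
\[
X(E)=\sum_{i\in B}\eps_i\,v\,\vol(E\cap\text{cell }i).
\]
The coefficients of $X(E)-X(E')$ lie in $[-1,1]$, and their absolute values sum to at most $v\,\vol(E\triangle E')$. So this difference is subgaussian with variance proxy $v\,\vol(E\triangle E')$.

We use a weighted union bound. If variables $Z_\iota$ have variance proxies $\nu_\iota$, and weights $D_\iota$ satisfy $\sum_\iota e^{-D_\iota}\le1$, then with probability at least $1-e^{-s}$,
\begin{equation}\label{eq:union}
Z_\iota\le\sqrt{2\nu_\iota(D_\iota+s)}\quad\text{for all }\iota .
\end{equation}

\emph{Case $d\ge3$.} An $a\times b$ rectangle has
\[
\tbinom{a+b}{a}\le(1+b/a)^a(1+a/b)^b\le e^{2\sqrt{ab}}
\]
upper sets, where we used $\log(1+t)\le\sqrt t$. Slicing parallel to the two longest sides shows that any box with $v'$ points has at most $\exp(2(v')^{1-1/d})$ upper sets.

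Let $E$ be the union of the cells of an upper set of $B$. Let $E_k$ be the union of the dyadic cubes of side $2^{-k}$ contained in $E$, and let $E_{-1}=\emptyset$. Then $E_k$ determines $E_{k-1}$, and takes at most $\exp(2\cdot2^{k(d-1)})$ values. Along each line of dyadic cubes in direction $\ones$, at most one cube meets $E$ without being contained in it. Hence $\vol(E\setminus E_k)\le d2^{-k}$.

Let $K$ be the least integer with $2^K\ge v^{1/d}$, and write
\[
X(E)=\sum_{k=0}^K\big(X(E_k)-X(E_{k-1})\big)+\big(X(E)-X(E_K)\big).
\]
Give the $k$th increment weight $2\cdot2^{k(d-1)}+k+2$, and give the remainder the same weight as the $K$th increment. By \eqref{eq:union}, simultaneously for all $E$,
\[
X(E)\le C\sqrt v\sum_{k=0}^K2^{-k/2}\big(2^{k(d-1)/2}+\sqrt s\big)\le C\big(v^{1-1/d}+\sqrt{vs}\big).
\]

\emph{Case $d=2$.} As in \cite{CS,Tal}, the key is a square-sum bound on the changes of slope across scales. Give a point $(\xi_1,\xi_2)$ the coordinates $t=(\xi_1-\xi_2+1)/2$ and $\tau=(\xi_1+\xi_2-1)/2$. For continuous $f$ on $[0,1]$, let $E_f$ be the part of the square where $\tau>f(t)$. Then $\vol(E_f\triangle E_g)\le2\norm{f-g}_1$. Up to a null set, each upper set equals $E_f$ for a $1$-Lipschitz $f$ with $f(0)=f(1)=0$.

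Put $K=\lceil\log_2(2v)\rceil$ and $\eta=K^{-1/2}$. Let $\tilde f_k$ be the linear interpolant of $f$ at the points $i2^{-k}$. Let $f_k$ be the interpolant after those values are rounded to the nearest multiple of $\eta2^{-k}$, so $f_0=0$. The values of $f_k-f_{k-1}$ at the interior points $i2^{-k}$ form a vector $\eta2^{-k}z_k$, with $z_k\in\Z^{2^k-1}$.

Let $\beta_k=\norm{\tilde f_k'-\tilde f_{k-1}'}_2$. These differences are orthogonal, being martingale differences of $f'$, so $\sum_k\beta_k^2\le1$. The function $\tilde f_k-\tilde f_{k-1}$ consists of $2^{k-1}$ tents, whose absolute heights sum to at most $\beta_k/2$ by Cauchy--Schwarz. Rounding changes each entry of $z_k$ by at most $3/2$. Therefore
\[
w_k:=2^k+\norm{z_k}_1\le2^k(3+\beta_k/\eta).
\]

Let $D_k=w_1+\dots+w_k$. The increment $Z_k=X(E_{f_k})-X(E_{f_{k-1}})$ is determined by $(z_1,\dots,z_k)$ and has variance proxy $2v\eta4^{-k}w_k$. Give it weight $2D_k$. Since $\sum_{z\in\Z}e^{-2|z|}<e$, the sum of $e^{-2D_k}$ over all $k\ge1$ and all $(z_1,\dots,z_k)$ is at most $\sum_{k\ge1}e^{-2^k}<1/4$.

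Give $X(E_{f_0})$, which has variance proxy $v$, weight $2$. There are at most $2^v$ remainders $X(E_f)-X(E_{f_K})$. Each has variance proxy $1$, because $\norm{f-f_K}_\infty\le2^{-K}$, and we give it weight $v+1$. Now \eqref{eq:union} applies.

On its event, the initial term and the remainder are at most $C\sqrt{v(1+s)}$. Using $w_k\le D_k$ and $\eta w_k\le4\cdot2^k$,
\[
Z_k\le\sqrt{8v\eta}\;2^{-k}D_k+4\cdot2^{-k/2}\sqrt{vs}.
\]
Finally,
\[
\sum_{k=1}^K2^{-k}D_k\le2\sum_{k=1}^K2^{-k}w_k\le2\big(3K+\sqrt K/\eta\big)=8K .
\]
Thus $W_B(\eps)\le C(\sqrt v\,K^{3/4}+\sqrt{vs})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}(b)]
Let $B=[h]^d$. Some level set of $\sum_ri_r$ has at least $h^{d-1}/d$ points. Take all points on higher levels, and the points on this level where $\eps_i>0$. This upper set gives $\E W_B(\eps)\ge h^{d-1}/(d\sqrt{2\pi})$, which settles $d\ge3$, and also $d=2$ for bounded $h$.

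For $d=2$ and large $h$, we combine the multiscale triangles of Shor \cite{Shor} with a Gaussian comparison. Use coordinates $t=i_1-i_2$ and $\tau=i_1+i_2-h-1$. Let $T=4^N$ be the largest power of four not exceeding $h/2$. Assume $K=\lfloor N/2\rfloor\ge3$, and put $\eta=1/(3\sqrt K)$. For $0\le k<K$, divide $[0,T]$ into $4^k$ equal intervals, called generation $k$. Let $\Lambda_I(t)=\mathrm{dist}(t,\R\setminus I)$.

Given signs $\zeta=(\zeta_I)$, define $a_I\in\{0,1\}$ recursively. The function $\eta\sum_{J\supsetneq I}a_J\zeta_J\Lambda_J$ is linear on $I$. Call $I$ \emph{active}, and set $a_I=1$, if its slope there is at most $1-\eta$ in absolute value. Descendants of inactive intervals are inactive. The function $f_\zeta=\eta\sum_Ia_I\zeta_I\Lambda_I$ is $1$-Lipschitz, so $A_\zeta=\{i\in B:\tau>f_\zeta(t)\}$ is an upper set.

Take independent standard Gaussians, one for each interval $I$ and each assignment of signs to its strict ancestors. Write $g_{I,\zeta}$ for the one selected by $\zeta$, and set
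\[
Y_\zeta=\sqrt\eta\sum_Ia_I\zeta_I|I|\,g_{I,\zeta}.
\]
Given $\zeta$ and $\zeta'$, let $\mathcal I$ consist of the active intervals $I$ with $\zeta_I\ne\zeta'_I$ such that $\zeta$ and $\zeta'$ agree on all strict ancestors of $I$. These intervals do not overlap. Only they and their descendants contribute to $Y_\zeta-Y_{\zeta'}$, so
\[
\E(Y_\zeta-Y_{\zeta'})^2\le4\eta\sum_{I\in\mathcal I}\sum_{J\subseteq I}|J|^2\le\frac{16}3\,\eta\sum_{I\in\mathcal I}|I|^2 .
\]

On the middle half of $I\in\mathcal I$,
\[
|f_\zeta-f_{\zeta'}|\ge2\eta|I|\Big(\frac14-\frac12\sum_{j\ge1}4^{-j}\Big)=\frac{\eta|I|}6 .
\]
For each integer $t\in[0,T]$, the points of $B$ have $\tau$ spaced by $2$ over a range containing $[-T/2,T/2]$, and both functions take values in this interval. Also $\eta|I|\ge4^{K+1}\eta\ge24$. So each of at least $|I|/2$ values of $t$ contributes at least $\eta|I|/12-1\ge\eta|I|/24$ points to $A_\zeta\triangle A_{\zeta'}$. It follows that
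\[
\E(Y_\zeta-Y_{\zeta'})^2\le256\,|A_\zeta\triangle A_{\zeta'}|=256\,\E\big(\eps(A_\zeta)-\eps(A_{\zeta'})\big)^2 .
\]
The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver} says that, of two centered Gaussian processes, the one with larger increment variances has the larger expected maximum. Hence $\E\max_\zeta Y_\zeta\le16\,\E W_B(\eps)$.

Now choose $\zeta_I=\mathrm{sign}(g_{I,\zeta})$, one generation at a time. Given the earlier generations, each $g_{I,\zeta}$ is standard Gaussian. The successive slopes at a fixed point thus form a martingale with increments bounded by $\eta$. By Chebyshev's inequality, each interval is inactive with probability at most $K\eta^2/(1-\eta)^2\le1/4$. Therefore
\[
\E\max_\zeta Y_\zeta\ge\tfrac34\sqrt{2/\pi}\,\sqrt\eta\,KT\ge c\,h(\log h)^{3/4}.
\]

For a $p\times q$ rectangle, merge groups of $p/q$ consecutive points along the long side. This produces a $q\times q$ array of independent Gaussians with variance $p/q$, whose upper sets are upper sets of the rectangle. The bound for squares completes the proof.
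\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Let $h=H/q$, $\omega_H=\omega(H^d)$ and $\Delta=C_2\sigma\omega_H$, where $q\ge3$ and $C_2\ge1$ are chosen below. Define $\phi$ on $[m]$ by $\phi(1)=0$ and
\[
\phi(t)-\phi(t-1)=\begin{cases}\Delta/h,&\text{if }t\bmod2H\in(H-h,H],\\0,&\text{otherwise.}\end{cases}
\]
Set $x_i=\sum_r\phi(i_r)$. Then (i) holds with $C_1=dqC_2$. We prove (ii) for the cube $[2H]^d$. For the other cubes, translate all points below by $2Hj$.

Write $\theta=\iso(y)$. Fix $k\in(H-2h,H-h]^d$, and set
\[
b=(h+1)\ones,\qquad B=[b,(h+H)\ones],\qquad p_r=b+He_r,\qquad u_r=p_r-(h-1)\ones .
\]
Then $k\in B$, $x_k=x_b$ and $x_{u_r}=x_b+\Delta$. Partition $B\setminus[b,k]$ into the boxes
\[
S_r=\{i\in B:i_r>k_r,\ i_{r'}\le k_{r'}\text{ for }r'<r\},
\]
each with at most $3H^d/q$ points. Define
\[
Z=H^{-d}\Big(W_B(\eps)-\sum_rW_{S_r}(\eps)\Big),\qquad\xi=\sigma^{-1}\max_r(x_{u_r}-\theta_{p_r})_+ .
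\]
We claim that
\begin{equation}\label{eq:reverse}
(\theta_k-x_k)_+\ge\min\{\sigma Z,\ \Delta-\sigma\xi\}.
\end{equation}

This is immediate if $Z\le0$, or if $\theta_k\ge\theta_{p_r}$ for some $r$. Otherwise, every $i\ge b$ outside $B$ lies above some $p_r$, and so has $\theta_i>\theta_k$. Let $A$ attain $W_B(\eps)$, and put $A'=A\cap\{\theta>\theta_k\}$. The set $U=A\cup(\{i:i\ge b\}\setminus B)$ is an upper set of $G$, and $U\cap\{\theta\le\theta_k\}=A\setminus A'$. Since $x\ge x_k$ on $B$, the second inequality of \eqref{eq:level} gives
\[
(\theta_k-x_k)\,|A\setminus A'|\ge\sigma\,\eps(A\setminus A').
\]
The set $A'$ is an upper set of $B$ disjoint from $[b,k]$, so $\eps(A')\le\sum_rW_{S_r}(\eps)$. Hence $\eps(A\setminus A')\ge H^dZ>0$, and \eqref{eq:reverse} follows from $|A\setminus A'|\le H^d$.

By Lemma~\ref{lem:width} and the monotonicity of $\sqrt v\,\omega(v)$, we have $\E Z\ge(c-Cq^{-1/2})\omega_H$. Fix $q$ so that $\E Z\ge c_0\omega_H$, with $c_0>0$ depending only on $d$. Lemma~\ref{lem:width}(a), and \eqref{eq:moment} applied to the windows $[u_r,p_r]$, give
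\[
\E(Z_++\xi)^2\le C\omega_H^2+C\omega(h^d)^2\le Cq^d\omega_H^2 .
\]
Since $(a-\Delta)_+\le a^2/(4\Delta)$ for $a\ge0$,
\[
\E\min\{\sigma Z,\Delta-\sigma\xi\}=\sigma\E Z-\E(\sigma Z+\sigma\xi-\Delta)_+\ge\sigma\omega_H\big(c_0-Cq^d/C_2\big).
\]
Choosing $C_2$ large proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
We start in one dimension. Let $F$ be nondecreasing and right-continuous on $[0,\infty)$, with total increase at most $V$. For $\beta>0$, let $g(t)=\inf_{s>0}\{F(t+s)-F(t)+\beta/s\}$. We claim that
\begin{equation}\label{eq:1d}
\int_0^\infty g(t)^2\,dt\le12\beta V .
\end{equation}

Set $t_0=0$ and $t_{i+1}=\inf\{t>t_i:(t-t_i)(F(t)-F(t_i))\ge\beta\}$. If $t_{i+1}=\infty$, then $F$ is constant and $g=0$ on $[t_i,\infty)$; we put $\Delta_i=0$ and stop. Otherwise,
\[
F(t_{i+1}-)-F(t_i)\le\frac{\beta}{t_{i+1}-t_i}\le F(t_{i+1})-F(t_i)=:\Delta_i .
\]
In particular $t_{i+1}-t_i\ge\beta/V$, so these intervals cover $[0,\infty)$. For $t\in[t_i,t_{i+1})$, let $t+s\uparrow t_{i+1}$, or take $t+s=t_{i+2}$ (as a limit if $t_{i+2}=\infty$). This gives
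\[
g(t)\le\min\Big\{\frac{2\beta}{t_{i+1}-t},\ \Delta_i+2\Delta_{i+1}\Big\}.
\]
Since $\int_0^\infty\min\{2\beta/s,D\}^2\,ds=4\beta D$ and $\sum_i\Delta_i\le V$, summing over $i$ proves \eqref{eq:1d}.

Now extend $x$ to $[1,\infty)^d$ by $X(t)=x_{\pi(t)}$, where $\pi(t)_r=\min\{\lfloor t_r\rfloor,n_r\}$. Fix a block $Q_j$, and put $\beta=\alpha2^{-|j|/d}$. Let $k\in Q_j$, $t\in k+[0,1)^d$ and $0<s<1$. The point $\ell=\pi(t+s2^j)$ satisfies $\ell_r\ge k_r+\lfloor s2^{j_r}\rfloor$, because $k_r+2^{j_r}-1\le n_r$. Hence $|[k,\ell]|\ge s^d2^{|j|}$, and
\[
e_k\le\inf_{0<s<1}\{X(t+s2^j)-X(t)+\beta/s\}\le g(t)+\beta,
\]
where $g(t)$ now denotes the same infimum over all $s>0$. The last step holds because replacing $s\ge1$ by $s\uparrow1$ costs at most $\beta$.

The union of the unit cubes $k+[0,1)^d$, $k\in Q_j$, lies in a box with sides $2^{j_r}$. Rescale this box to the unit cube, and cover it by the rays in direction $\ones$ that start on its $d$ lower faces. Applying \eqref{eq:1d} on each ray bounds the integral of $g^2$ over the original box by $12d\,2^{|j|}\beta V$. Therefore
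\[
\sum_{k\in Q_j}e_k^2\le24d\,\alpha V\,2^{|j|(1-1/d)}+2\alpha^2\,2^{|j|(1-2/d)} .
\]
Summed over $j$, the first term is a product of geometric series and is at most $C\alpha Vn^{1-1/d}$. The second sums to at most $C\alpha^2n^{1-2/d}$ if $d\ge3$, and to at most $C\alpha^2\log^2(en)$ if $d=2$.
\end{proof}

\end{document}
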